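\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\newtheorem{Def}{Definition}
\newcommand{\pf}{\noindent{\it Proof:\ \ }}
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\hg}{\hat g}
\newcommand{\hD}{\hat D}
\newcommand{\hR}{\hat R}
\newcommand{\ve}{\varepsilon}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}
\title{Tori and nilmanifolds with parallel Weyl tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We answer two questions of Derdzi\'nski and Roter on compact
pseudo-Riemannian manifolds which have parallel Weyl tensor but are neither
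conformally flat nor locally symmetric. Such a manifold need not be
Ricci-recurrent, and it can be a torus. In dimension $n\ge5$, each of the two
phenomena occurs precisely in the signatures $(k,l)$ with $k,l\ge2$. For
$k,l\ge 3$, every germ of such a metric of Olszak rank two is realized on a
compact, geodesically complete nilmanifold.
\end{abstract}

\tableofcontents

\section{Introduction}
The manifolds with {\it parallel Weyl tensor} include the conformally flat and
the locally symmetric ones. All others are called {\it essentially conformally
symmetric}, or ECS. Roter \cite{R1} found examples in every dimension $n\ge4$,
and their metrics are always indefinite \cite{DR1}. They carry a parallel
isotropic distribution of rank one or two, introduced by Olszak \cite{O}, and
their local structure was determined by Derdzi\'nski and Roter \cite{DR2,DR4}.
In rank one the metric is a plane wave and is Ricci-recurrent. In rank two it is
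built from a projectively flat surface and in general is not Ricci-recurrent.

The first compact examples, in the dimensions $3j+2$, are due to Derdzi\'nski
and Roter \cite{DR5}. In 2007 they listed five open questions
\cite[\S7]{DR3}. The second asks whether any torus admits an ECS metric. The
fifth asks whether a compact ECS manifold must have rank one and, more
generally, whether it must be Ricci-recurrent. Since then Derdzi\'nski and Terek
have constructed compact examples in all dimensions $n\ge5$ \cite{DT1}, and
locally homogeneous ones in all odd dimensions $n\ge5$ \cite{DT3}. The latter
turned out to have rank two \cite{DT4}. They also proved that a compact ECS
manifold of rank one which is not locally homogeneous fibres over the circle, up
to a double covering \cite{DT2}; see \cite{T} for a survey and \cite{DT5} for
recent work on the Ricci-recurrent case. All these examples are quotients of
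plane waves and hence Ricci-recurrent. The closest approach to the other case is
\cite[Example 23.1]{DR2}, a noncompact manifold which fibres over a closed
surface. To our knowledge, the questions about tori and about Ricci-recurrence
have remained open.

Our method has an analogue in the work of Cort\'es and Sch\"afer \cite{CS} on flat
nearly K\"ahler manifolds. They encode the geometry in a parallel three-form
$\eta$ with {\it isotropic support}. Isotropy removes the quadratic terms from
the equations, which can then be solved explicitly from free data. Here isotropy plays a
similar role for the Weyl tensor, and in rank two it reduces the problem to a linear
Poisson equation on a two-torus. The integrability condition of that equation
fails at first. We repair it by twisting the metric with a parallel three-form
whose support is isotropic except for one direction.

The paper is organized as follows. Section 2 contains the local theory. Its
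main points are a rescaling which makes the Weyl tensor parallel (Proposition
\ref{rescale}) and a description of the metrics of rank two by one positive
function $\psi$ of two variables (Proposition \ref{normal}).

The global results are in Section 3. Theorem \ref{nil} associates a complete
ECS metric on a compact nilmanifold with any nonconstant doubly periodic $\psi$.
It follows that, for $k+l\ge5$, compact ECS manifolds of signature $(k,l)$ which
are not Ricci-recurrent exist if and only if $k,l\ge2$ (Corollary \ref{nonrec}).
For $k,l\ge3$, compactness imposes no local restriction at all in rank two
(Theorem \ref{real}). We also obtain a compact ECS manifold with vanishing first
Betti number, so the fibration theorem of \cite{DT2} does not extend to rank two
(Corollary \ref{betti}). Finally, Theorem \ref{tori} shows that a torus of
dimension $k+l\ge5$ has an ECS metric of signature $(k,l)$ if and only if
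$k,l\ge2$. Compact manifolds of dimension four are not treated here.

\section{Basic facts about manifolds with parallel Weyl tensor}
Manifolds are smooth, connected and of dimension $n\ge4$. Signature $(k,l)$
means $k$ plus signs and $l$ minus signs. The Levi-Civita connection is $D$, and
\[ R(X,Y)=[D_X,D_Y]-D_{[X,Y]},\qquad R(X,Y,Z,U)=g(R(X,Y)Z,U). \]
The Weyl tensor $W$ is regarded as a $(0,4)$-tensor in the same way. For
one-forms we write $\alpha\wedge\beta=\alpha\otimes\beta-\beta\otimes\alpha$ and
$2\alpha\beta=\alpha\otimes\beta+\beta\otimes\alpha$. In $D\alpha$ the first
factor is the direction of differentiation. Thus $D\alpha=\sum\beta_i\otimes\alpha_i$
implies
\begin{equation}\label{struct}
d\alpha=\sum\beta_i\wedge\alpha_i,\qquad
R\alpha=\sum\left(d\beta_i\otimes\alpha_i-\beta_i\wedge D\alpha_i\right).
\end{equation}

\begin{Def}
A pseudo-Riemannian manifold is {\sf ECS} if $DW=0$, $W\ne0$ and $DR$ does not
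vanish identically. It is {\sf Ricci-recurrent} if $\Ric$ and $D_X\Ric$ are
linearly dependent for every tangent vector $X$. For a trace-free algebraic
curvature tensor $\Theta\neq0$ we put
\[ \cD_\Theta=\{\alpha\in T^*M\mid \alpha\wedge\Theta(X,Y,\cdot,\cdot)=0
\mbox{ for all }X,Y\}. \]
The {\sf rank} of an ECS manifold is the rank of its {\sf Olszak bundle}
$\cD=\cD_W$.
\end{Def}

\begin{Prop}\label{known}
{\rm (Olszak \cite{O}, Derdzi\'nski and Roter \cite[\S2]{DR4})}
The Olszak bundle of an ECS manifold is parallel, isotropic and of rank one or
two, and $\Ric$ is a section of $S^2\cD$.
\end{Prop}

It follows that rank one implies Ricci-recurrence, and that rank two requires
$k,l\ge2$. In rank two, $W$ is a section of $S^2\Lambda^2\cD$. Hence locally
\begin{equation}\label{sign}
W=\ve\,\omega\otimes\omega,\qquad \ve=\pm1,
\end{equation}
for a parallel section $\omega$ of $\Lambda^2\cD$. We call $\ve$ the
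{\sf sign} of $W$.

We shall use the standard formulas for a conformal change
$g=\psi^{-2}\hg=e^{2\phi}\hg$. They are $W=\psi^{-2}\hat W$ and
\begin{equation}\label{conf}
D_X\alpha=\hD_X\alpha-d\phi(X)\alpha-\alpha(X)d\phi
+\hg(\alpha,d\phi)\,\hg(X,\cdot).
\end{equation}
Suppose that $d\psi$ is a section of a $\hD$-parallel isotropic subbundle. Then
$d\psi$ is null and $\hD d\psi$ is trace-free, so the formula for the Ricci
tensor reduces to
\begin{equation}\label{ric}
\Ric=\widehat{\Ric}+(n-2)\,\psi^{-1}\hD d\psi .
\end{equation}
If that subbundle is spanned by $\hD$-parallel forms $dx,dy$, then \eqref{conf}
gives
\begin{equation}\label{par}
D(\psi^{-3}\omega_0)=0,\qquad\mbox{where }\ \omega_0:=dx\wedge dy.
\end{equation}

\begin{Prop}\label{rescale}
{\rm (cf.\ Roter \cite{R2} for conformal changes of metrics with recurrent Weyl
tensor)} Suppose that $\hat W=\psi^{-4}\Theta$, where $\Theta\neq0$ is
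$\hD$-parallel, $\psi>0$ and $d\psi$ is a section of $\cD_\Theta$. Then the Weyl
tensor $W=\psi^{-6}\Theta$ of $g=\psi^{-2}\hg$ is parallel.
\end{Prop}

The proof rests on the following isotropy property.

\begin{Lem}\label{iso}
If $\alpha\in\cD_\Theta$, then $\Theta(\alpha^\sharp,\cdot,\cdot,\cdot)=0$ and
$\alpha$ is null.
\end{Lem}
\pf We have
$\alpha_a\Theta_{bcde}+\alpha_b\Theta_{cade}+\alpha_c\Theta_{abde}=0$.
Contracting $a$ with $d$ gives the first claim, because $\Theta$ is trace-free.
Contracting with $\alpha^a$ then gives $\alpha^a\alpha_a\Theta=0$. \qed

\pf (of Proposition \ref{rescale}) Apply \eqref{conf} to the four arguments of
$\Theta$. The terms containing the gradient of $\phi$ vanish by Lemma \ref{iso}.
Since $d\phi\in\cD_\Theta$, we have
\[ d\phi(Y)\Theta(X,Z,\cdot,\cdot)+d\phi(Z)\Theta(Y,X,\cdot,\cdot)
=d\phi(X)\Theta(Y,Z,\cdot,\cdot), \]
and likewise in the last two arguments. Hence
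$D_X\Theta=-(4+2)\,d\phi(X)\Theta$. So $e^{6\phi}\Theta=W$ is parallel. \qed

In rank two every metric arises in this way. The next proposition is a variant
of the local classification in \cite{DR2}. We prove it directly in the form
needed later.

\begin{Prop}\label{normal}
Let $(M,g)$ be an ECS manifold of rank two with sign $\ve$, and let $o\in M$.
Near $o$ there are functions $x,y$ vanishing at $o$ and a positive function
$\psi=\psi(x,y)$ such that $\hg=\psi^2g$ satisfies
\begin{enumerate}
\item[(i)] $dx,dy$ are $\hD$-parallel and span an isotropic plane,
\item[(ii)] $\hR=\ve\,\psi^{-4}\,\omega_0\otimes\omega_0$.
\end{enumerate}
Properties (i) and (ii), together with the signature, $\ve$ and the germ of
$\psi$ at $0\in\bR^2$, determine the germ of $g$ at $o$ up to isometry.
\end{Prop}

We need two lemmas. By Proposition \ref{known} the scalar curvature vanishes, so
the Schouten tensor is $P=\Ric/(n-2)$, a section of $S^2\cD$.

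\begin{Lem}\label{flat}
The connection
$\nabla_X(u,\mu)=(Xu-\mu(X),\,D_X\mu+uP(X,\cdot))$ on $\bR\oplus\cD$ is flat.
\end{Lem}
\pf The first component of the curvature vanishes because $P$ is symmetric. The
second is
\[ R(X,Y)\mu+\mu(X)P(Y,\cdot)-\mu(Y)P(X,\cdot)
+u\left((D_XP)(Y,\cdot)-(D_YP)(X,\cdot)\right). \]
The last term is the Cotton tensor, which vanishes since $W$ is
divergence-free. Insert $Z=\mu^\sharp$ into
\[ R(X,Y)Z=W(X,Y)Z+P(Y,Z)X-P(X,Z)Y+g(Y,Z)PX-g(X,Z)PY. \]
The first three terms on the right vanish, by Lemma \ref{iso} and the isotropy
of $\cD$. Thus $R(X,Y)\mu=\mu(Y)P(X,\cdot)-\mu(X)P(Y,\cdot)$. \qed

\begin{Lem}\label{cartan}
Let $(\hg,x,y)$ and $(\hg',x',y')$ satisfy (i) and
$\hR=K(x,y)\,\omega_0\otimes\omega_0$, with the same signature and the same
function $K$. Suppose that $x,y$ vanish at $o$ and $x',y'$ at $o'$. Then there is
a local isometry taking $o$ to $o'$ and pulling $x',y'$ back to $x,y$.
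\end{Lem}
\pf By Witt's theorem there is a linear isometry $\Phi$ of the tangent spaces
with $\Phi^*dx'=dx$ and $\Phi^*dy'=dy$. Along the geodesic $\exp(tX)$ we have
$x=t\,dx(X)$ and $y=t\,dy(X)$, and $\omega_0$ is parallel. The same holds along
$\exp(t\Phi X)$. So the two curvature tensors have the same components in
parallel frames related by $\Phi$, and the Jacobi equations coincide. As in
Cartan's theorem, $\exp\circ\,\Phi\circ\exp^{-1}$ is therefore an isometry. It
pulls $x',y'$ back to $x,y$. \qed

\pf (of Proposition \ref{normal}) By Lemma \ref{flat} there are local solutions
$u_0,u_1,u_2$ of $Ddu=-uP$, $du\in\cD$, such that at $o$
\[ u_0=1,\qquad u_1=u_2=0,\qquad du_1\wedge du_2=\omega. \]
Put $\psi=1/u_0$, $x=u_1/u_0$, $y=u_2/u_0$ and $\hg=u_0^{-2}g$. The forms
$dx,dy$ span $\cD$ near $o$, so $\psi$ is a function of $x,y$. Now use
\eqref{conf} and \eqref{ric} with the roles of the two metrics exchanged. They
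give $\widehat\Ric=0$ and
\[ u_0\hD dx=u_0Ddx+2\,du_0\,dx=Ddu_1-x\,Ddu_0=0, \]
and likewise $\hD dy=0$. By \eqref{par} the form $\psi^{-3}\omega_0$ is
$D$-parallel. It equals $\omega$ at $o$, hence near $o$. Therefore
$\hR=\hat W=\psi^2W=\ve\psi^{-4}\omega_0\otimes\omega_0$. The last assertion
follows from Lemma \ref{cartan}. \qed

We close the section with a criterion for completeness.

\begin{Lem}\label{complete}
Let $M$ be compact and $g=\psi^{-2}\hg$. Suppose that $M$ has a coframe
$(\alpha_i,\beta_j)$ such that
\begin{enumerate}
\item[(i)] each $\hD\alpha_i$ is skew-symmetric and $\hg(\alpha_i,d\psi)=0$,
\item[(ii)] each $\hD\beta_j$ is a linear combination of the
$\alpha_i\otimes\alpha_{i'}$.
\end{enumerate}
Then $g$ is geodesically complete.
\end{Lem}
\pf For a $g$-geodesic $\gamma$ and a one-form $\alpha$, equation \eqref{conf}
gives
\[ \frac{d}{dt}\left(\psi^{-2}\alpha(\dot\gamma)\right)
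=\psi^{-2}(\hD\alpha)(\dot\gamma,\dot\gamma)
+\hg(\alpha,d\phi)\,g(\dot\gamma,\dot\gamma). \]
By (i) the functions $\psi^{-2}\alpha_i(\dot\gamma)$ are constant. By (ii) the
functions $\psi^{-2}\beta_j(\dot\gamma)$ then have bounded derivative. So on
bounded intervals $\dot\gamma$ stays in a compact subset of $TM$. \qed

\section{Existence results for compact ECS manifolds}
Let $n\ge5$. We fix a sign $\ve$, a pseudo-Euclidean vector space $(E,g_E)$ of
dimension $n-5$, a lattice $\Lambda\subset\bR^2$ of covolume $|\Lambda|$ and a
nonconstant positive $\Lambda$-periodic function $\psi(x,y)$. Define $c>0$ by
letting $3c^2$ be the mean value of $\psi^{-4}$. Then
\begin{equation}\label{poisson}
h_{xx}+h_{yy}=2\ve\,(\psi^{-4}-3c^2)
\end{equation}
has a unique $\Lambda$-periodic solution $h$ of mean value zero. On
$\bR^5\times E$, with coordinates $(x,y,v,p,q)$ on $\bR^5$, we put
\begin{align}
\theta&=dv+c\,(x\,dy-y\,dx),\nonumber\\
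\hg&=2\,dx\,dp+2\,dy\,dq+h\,(dx^2+dy^2)+\ve\,\theta^2+g_E.\label{ghat}
\end{align}
Write $Z=(x,y)$. The transformations
\begin{equation}\label{heis}
(Z,v)\mapsto(Z+a,\ v+t-c\det(a,Z)),\qquad a\in\Lambda,\quad t\in c|\Lambda|\bZ,
\end{equation}
preserve $\theta$ and form a lattice in the Heisenberg group. The quotient $N$
of $\bR^3$ is a compact nilmanifold. Taking $(p,q)$ modulo $\Lambda$ and $E$
modulo any lattice, we obtain $\hg$ and $\psi$ on $M=N\times T^{n-3}$.

\begin{Th}\label{nil}
The metric $g=\psi^{-2}\hg$ on the compact nilmanifold $M$ is a geodesically
complete ECS metric of rank two and sign $\ve$. If the Hessian determinant of
$\psi$ does not vanish identically, then $g$ is not Ricci-recurrent.
\end{Th}

The main step is the computation of the curvature of $\hg$.

\begin{Lem}\label{curv}
For any constant $c$ and any function $h(x,y)$, the forms $dx,dy$ are parallel
for the metric \eqref{ghat} and span an isotropic plane, and
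\[ \hR=K\,\omega_0\otimes\omega_0,\qquad
K=3\ve c^2+\tfrac12(h_{xx}+h_{yy}). \]
\end{Lem}
\pf Put $e_1=dp+\frac h2dx$ and $e_2=dq+\frac h2dy$. Then
$\hg=2\,dx\,e_1+2\,dy\,e_2+\ve\theta^2+g_E$ and
\[ d\theta=2c\,\omega_0,\qquad de_1=-\tfrac12h_y\,\omega_0,\qquad
de_2=\tfrac12h_x\,\omega_0. \]
Let $\tau=\ve c\,\theta+\frac12(h_xdy-h_ydx)$. Define a connection by declaring
$dx$, $dy$ and the constant one-forms on $E$ to be parallel, and setting
\begin{align}
\hD\theta&=c\,(dx\otimes dy-dy\otimes dx),\nonumber\\
\hD e_1&=\ve c\,dy\otimes\theta+\tau\otimes dy,\label{LC}\\
\hD e_2&=-\ve c\,dx\otimes\theta-\tau\otimes dx.\nonumber
\end{align}
It is metric, since $dx\,\hD_Xe_1+dy\,\hD_Xe_2+\ve\theta\,\hD_X\theta=0$. It is
torsion-free, since alternation of \eqref{LC} yields the three exterior
derivatives above. So it is the Levi-Civita connection.

We have $d\tau=(2\ve c^2+\frac12(h_{xx}+h_{yy}))\,\omega_0$. Now \eqref{struct}
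gives $\hR\theta=0$ and
\begin{align*}
\hR e_1&=(\ve c^2\omega_0+d\tau)\otimes dy=K\omega_0\otimes dy,\\
\hR e_2&=-(\ve c^2\omega_0+d\tau)\otimes dx=-K\omega_0\otimes dx.
\end{align*}
For any vector $U$, the components of $\hg(U,\cdot)$ along $e_1,e_2$ are $dx(U)$
and $dy(U)$. The formula for $\hR$ follows. \qed

\noindent{\bf Remark:} The three-form $\eta=c\,\theta\wedge dx\wedge dy$ is
$\hD$-parallel. With $\hg(\eta_XY,\cdot)=\eta(X,Y,\cdot)$ it satisfies
\[ \hg(\eta_XY,\eta_{X'}Y')=\ve c^2\,\omega_0(X,Y)\,\omega_0(X',Y'). \]
The left-hand side is the tensor whose vanishing expresses the isotropy of the
support in \cite{CS}. Here it supplies the constant term of $K$. Without it a
periodic $K$ would have mean value zero, and Proposition \ref{rescale} could not
be applied.\medskip

\pf (of Theorem \ref{nil}) By Lemma \ref{curv} and \eqref{poisson} we have
$\hR=\ve\psi^{-4}\omega_0\otimes\omega_0$. This tensor is trace-free, so
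$\widehat\Ric=0$ and $\hat W=\hR$. Proposition \ref{rescale} shows that
$W=\ve\,\omega\otimes\omega$ is parallel, where $\omega=\psi^{-3}\omega_0$. The
Olszak bundle is spanned by $dx,dy$. Completeness follows from \eqref{LC} and
Lemma \ref{complete}, with $\beta_j=e_j$.

Write $(x^1,x^2)=(x,y)$. By \eqref{ric},
\[ \Ric=(n-2)\sum\rho_{ij}\,dx^i\otimes dx^j,\qquad \rho_{ij}=\psi_{ij}/\psi. \]
By \eqref{conf}, the only components of $D\Ric/(n-2)$ are
\begin{equation}\label{dric}
\partial_m\rho_{ij}+\psi^{-1}(2\psi_m\rho_{ij}+\psi_i\rho_{mj}+\psi_j\rho_{im})
=\tfrac12\,\psi^{-2}\,(\psi^2)_{ijm}.
\end{equation}
The nonconstant periodic function $\psi^2$ is not a polynomial. So $D\Ric$ does
not vanish identically, and $g$ is ECS.

The determinant of $\Ric/(n-2)$, in a basis of $\cD$ whose wedge product is
$\omega$, equals $\kappa=\psi^4\det(\psi_{ij})$. Since $\omega$ is parallel,
$d\kappa$ vanishes wherever $D\Ric$ does. The function $\kappa$ has a zero,
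because $\det(\psi_{ij})\,\omega_0=d(\psi_x\,d\psi_y)$ is exact on
$\bR^2/\Lambda$. Suppose that $\kappa\not\equiv0$. Then $\kappa^2$ is not
constant, so at some point $\kappa\ne0$ and $d\kappa\ne0$. There $\Ric$ has rank
two and $D\Ric\ne0$. Ricci-recurrence would give $D\Ric=\beta\otimes\Ric$ at
this point, with $\beta\ne0$. But $D\Ric$ is totally symmetric by \eqref{dric}.
Hence $\beta\wedge\Ric(U,\cdot)=0$ for all $U$, and $\Ric$ has rank at most one.
This is a contradiction. \qed

\begin{Cor}\label{nonrec}
Let $k+l\ge5$. A compact ECS manifold of signature $(k,l)$ which is not
Ricci-recurrent exists if and only if $k,l\ge2$.
\end{Cor}
\pf Necessity was noted after Proposition \ref{known}. Conversely, if
$k,l\ge2$, then $k\ge3$ or $l\ge3$. So $\ve$ and $E$ can be chosen such that
\eqref{ghat} has signature $(k,l)$. Apply Theorem \ref{nil} with $\Lambda=\bZ^2$
and $\psi=3+\cos2\pi x+\cos2\pi y$. \qed

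Since $\psi$ is arbitrary, the construction gives much more than single
examples.

\begin{Th}\label{real}
Let $(M',g')$ be an ECS manifold of rank two, signature $(k,l)$ and sign $\ve$.
Assume that $k\ge3$ if $\ve=1$, and that $l\ge3$ if $\ve=-1$. Then every point of
$M'$ has a neighbourhood isometric to an open subset of a compact, geodesically
complete ECS nilmanifold. In particular, this holds for all ECS manifolds of
rank two with $k,l\ge3$.
\end{Th}
\pf Proposition \ref{normal} associates with the point a germ of a positive
function at $0\in\bR^2$. Using a cut-off function, extend it to a nonconstant
positive $\bZ^2$-periodic function $\psi$. By the assumption on $\ve$, we can
choose $E$ such that \eqref{ghat} has signature $(k,l)$. By Lemma \ref{curv} and
\eqref{poisson}, this metric satisfies (i) and (ii) of Proposition \ref{normal}.
So the metric of Theorem \ref{nil} has the prescribed germ at the origin. \qed

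\noindent{\bf Remark:} The theorem does not cover the cases $k=2$, $\ve=1$ and
$l=2$, $\ve=-1$. We do not determine which of these germs occur on compact
manifolds.

\begin{Cor}\label{betti}
There is a compact five-dimensional ECS manifold which has first Betti number
zero, as do all its connected double covers. None of these manifolds fibres over
the circle.
\end{Cor}
\pf Let $n=5$, identify $\bR^2$ with $\bC$, and put $\varrho=e^{2\pi i/3}$ and
$\Lambda=\bZ[\varrho]$. Choose $\psi$ invariant under $\varrho$. By uniqueness,
$h$ is invariant too. With $Q=p+iq$, the map
\[ \Phi(Z,v,Q)=(\varrho Z,\ v+\tfrac23c|\Lambda|,\ \varrho Q) \]
preserves $g$ and normalizes the deck group $\Gamma$ of $M$, and
$\Phi^3\in\Gamma$. So it induces an isometry of $M$ of order three.

At a fixed point we would have $\varrho Z+a=Z$ for some $a\in\Lambda$. Then
\[ \det(a,\varrho Z)=\det(Z,\varrho Z)=\tfrac{\sqrt3}{2}|Z|^2
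=\tfrac13|\Lambda|\,|a|^2 . \]
The $v$-component of \eqref{heis} would force $|a|^2\equiv2 \pmod 3$. This is
impossible, because $|m+m'\varrho|^2\equiv(m+m')^2\pmod 3$. Hence
$M/\langle\Phi\rangle$ is a compact ECS manifold.

Let $\Gamma'$ be a subgroup of index at most two in its fundamental group, and
let $\chi:\Gamma'\to\bR$ be a homomorphism. The subgroup $\Gamma'\cap\Gamma$ has
finite index in $\Gamma$, so some nontrivial $v$-translation is a commutator in
it. Thus on $\Gamma'\cap\Gamma$ the map $\chi$ is a real linear form in the
translation parts of $(Z,Q)\in\bC^2$. As $\Gamma'$ meets the coset $\Gamma\Phi$,
this form is invariant under multiplication by $\varrho$, and so it vanishes.
Therefore $\chi=0$. \qed

We now turn to tori.

\begin{Th}\label{tori}
Let $n=k+l\ge5$. The torus $T^n$ admits an ECS metric of signature $(k,l)$ if
and only if $k,l\ge2$. In that case it admits a geodesically complete one of
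rank one.
\end{Th}

The metrics will come from a split plane whose isotropic lines rotate. The
rotation is described by the following lemma.

\begin{Lem}\label{hill}
There is a $2\pi$-periodic function $z:\bR\to\bC\setminus\{0\}$ such that
$K=-z''/z$ is real, positive and nonconstant.
\end{Lem}
\pf Let $b$ be any nonconstant positive $2\pi$-periodic function of mean value
one, and let $m$ be a positive integer. Put $r=b^{-1/2}$ and
$z=r\exp(im\int_0^tb)$. Then $z$ is $2\pi$-periodic. Since $r^2b$ is constant,
$-z''/z=m^2b^2-r''/r$. This is positive and nonconstant for large $m$. \qed

\pf (of the existence in Theorem \ref{tori}) Let $(E,g_E)$ now have signature
$(k-2,l-2)$, so that $\dim E=n-4\ge1$. On $\bR^2\times\bC\times E$, with
coordinates $(t,s)\in\bR^2$ and $\zeta\in\bC$, put
\[ \sigma=z(t)\,d\zeta,\qquad \hg=2\,dt\,ds+\re(\sigma^2)+g_E,\qquad
\psi=K^{-1/4}. \]
The metrics $\hg$ and $g=\psi^{-2}\hg$ have signature $(k,l)$. They descend to
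$T^n$ when $t$ is taken modulo $2\pi$ and the other variables modulo a lattice.

With $\lambda=z'/z$ we have $d\sigma=\lambda\,dt\wedge\sigma$ and
$\lambda'+\lambda^2=-K$. Consider the connection for which $dt$ and the constant
one-forms on $E$ are parallel and
\[ \hD\sigma=-\lambda\,\sigma\otimes dt,\qquad
\hD ds=\re(\lambda\,\sigma\otimes\sigma). \]
It is metric and torsion-free, so it is the Levi-Civita connection of $\hg$. By
\eqref{struct},
\[ \hR\sigma=K\,(dt\wedge\sigma)\otimes dt,\qquad
\hR\,ds=-K\,\re\left((dt\wedge\sigma)\otimes\sigma\right). \]
Write $\sigma=e^1+ie^2$ and choose a constant orthonormal coframe
$e^3,\dots,e^{n-2}$ on $E$. Let $\ve_a=\hg(e^a,e^a)$, so that $\ve_1=1$ and
$\ve_2=-1$. The two-forms $\xi^a=dt\wedge e^a$ are $\hD$-parallel, and
\[ \hR=-K\sum_{a=1}^2\ve_a\,\xi^a\otimes\xi^a,\qquad \widehat\Ric=2K\,dt^2. \]
The Kulkarni--Nomizu product of $dt^2$ and $\hg$ is a multiple of
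$\sum_{a=1}^{n-2}\ve_a\xi^a\otimes\xi^a$. Removing the trace we find
$\hat W=K\Theta$, where
\[ \Theta=-\frac{n-4}{n-2}\sum_{a=1}^2\ve_a\,\xi^a\otimes\xi^a
+\frac{2}{n-2}\sum_{a=3}^{n-2}\ve_a\,\xi^a\otimes\xi^a . \]
This tensor is parallel. Since $n\ge5$, all its coefficients are nonzero, so
$\cD_\Theta$ is spanned by $dt$. By Proposition \ref{rescale}, the Weyl tensor of
$g$ is parallel and nonzero.

By \eqref{conf} the form $\psi^{-2}dt$ is $D$-parallel, and by \eqref{ric}
\[ \Ric=\left(2+(n-2)\,\psi^3\psi''\right)(\psi^{-2}dt)^2 . \]
Since $\psi$ is periodic and nonconstant, $\psi''$ takes both signs. So $\Ric$
is not parallel, and $g$ is ECS of rank one. Finally,
$\hD(z\sigma)=z'\,dt\wedge\sigma$ is skew-symmetric. Hence Lemma \ref{complete}
applies, with $\beta_1=ds$ and with the $\alpha_i$ given by $dt$, the real and
imaginary parts of $z\sigma$, and $e^3,\dots,e^{n-2}$. \qed

ECS metrics are never definite, so the next proposition completes the proof of
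Theorem \ref{tori}. The passage from the deck group to a Riccati equation
follows \cite{DR5}.

\begin{Prop}\label{lorentz}
The fundamental group of a compact Lorentzian ECS manifold has no abelian
subgroup of finite index.
\end{Prop}

We use three known results, with $(V,\langle\cdot,\cdot\rangle)$ a Euclidean
vector space of dimension $n-2$.
\begin{enumerate}
\item[a)] A Lorentzian ECS manifold, or a double cover of it, is a pp-wave. That
is, it has a parallel null vector field $\xi$ such that the connection on
$\xi^\perp/\bR\xi$ is flat (\cite{DR4}, see \cite[\S1]{T}).
\item[b)] The universal cover of a compact pp-wave is isometric to
$\bR^2\times V$ with a metric $2\,dt\,ds+H(t,v)\,dt^2+\langle dv,dv\rangle$, and
$\xi$ lifts to $\partial_s$ (Leistner and Schliebner \cite{LS}).
\item[c)] Let $H=\langle(f(t)+A)v,v\rangle$, with $f$ nonconstant and $A\neq 0$
symmetric and trace-free. Then every isometry preserving $\partial_s$ has the
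form
\[ (t,s,v)\mapsto\left(\tilde t,\ s+r-\langle u'(\tilde t),Cv+\tfrac12u(\tilde t)\rangle,
\ Cv+u(\tilde t)\right),\qquad \tilde t=t+\ell . \]
Here $r\in\bR$, $f(t+\ell)=f(t)$, $C\in O(V)$ commutes with $A$, and
$u''=(f+A)u$ (Derdzi\'nski and Terek, see \cite[\S3.2]{T}).
\end{enumerate}

\pf Suppose the contrary. After passing to a finite cover, and changing the sign
of the metric if necessary, we may assume that the deck group $\Gamma$ is
abelian and that a) and b) apply.

In the metric of b) the forms $dt\wedge dv^a$ are parallel. Up to a constant
factor, the components of $R$ with respect to them are given by the Hessian of
$H$ in $v$, and those of $W$ by its trace-free part. Hence this Hessian is
$2(f+A)$, with $A\ne0$ constant and trace-free. The symmetry of third
derivatives shows that $f$ depends only on $t$, and $f$ is nonconstant since
$DR\not\equiv0$. The terms of $H$ of degree at most one in $v$ are removed by a
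substitution $v\mapsto v+u(t)$, $s\mapsto s-\langle u',v\rangle+r(t)$, where $u$
and $r$ solve linear differential equations. Thus c) applies to $\Gamma$.

The $t$-translations of $\Gamma$ are periods of $f$. By compactness they form a
group $\ell\bZ$ with $\ell>0$. The subgroup $\Gamma_0$ preserving $t$ acts
cocompactly on each level set of $t$. So for each $t$ it acts cocompactly on $V$
by the Euclidean motions $v\mapsto Cv+u(t)$. The set of minimal displacement of
such a motion is an affine subspace parallel to $\ker(C-1)$. It is
$\Gamma_0$-invariant because $\Gamma_0$ is abelian, and hence it is all of $V$.
Thus $C=1$ on $\Gamma_0$.

Let $L$ be the span of the solutions $u$ which occur in $\Gamma_0$. By
cocompactness, the evaluation map $L\to V$ is onto for each $t$. Commutativity
of $\Gamma_0$ gives $\langle u',\tilde u\rangle=\langle u,\tilde u'\rangle$ on
$L$. So $L$ is isotropic in the symplectic space of all solutions, and
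$\dim L\le\dim V$. The evaluation maps are therefore isomorphisms. It follows
that $u'=Bu$ on $L$, for a symmetric $B(t)$ with
\[ B'+B^2=f+A. \]
Choose an element of $\Gamma$ which translates $t$ by $\ell$, and let $C$ be its
orthogonal part. Since it commutes with $\Gamma_0$, we have $u(t+\ell)=Cu(t)$
for $u\in L$. Hence $B(t+\ell)=CB(t)C^{-1}$.

Let $a_+>a_-$ be the largest and the smallest eigenvalue of $A$, and let
$\Pi_\pm$ be the corresponding orthogonal projections. They commute with $C$.
The function $b=\tr(\Pi_-B)/\tr\,\Pi_-$ is $\ell$-periodic. From
$\tr(\Pi_-B^2)\ge\tr\,(\Pi_-B\Pi_-)^2\ge b^2\,\tr\,\Pi_-$ we obtain
\[ b'+b^2\le f+a_- . \]
Choose $u\in L$ with $w=\Pi_+u\not\equiv0$. Then $w''=(f+a_+)w$ and
$w(t+\ell)=Cw(t)$. Integration by parts produces no boundary terms and gives
\[ 0\le\int_0^\ell|w'-bw|^2dt=\int_0^\ell(b'+b^2-f-a_+)|w|^2dt
\le(a_--a_+)\int_0^\ell|w|^2dt<0 . \]
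This contradiction proves the proposition, and with it Theorem \ref{tori}. \qed

\end{document}
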